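\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\fde}{\triangleright}
\newcommand{\fiz}{\triangleleft}
\newcommand{\Fde}{\blacktriangleright}
\newcommand{\Fiz}{\blacktriangleleft}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Opext}{\operatorname{Opext}}
\newcommand{\Obr}{\operatorname{Opext}^{\mathrm{br}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
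\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}

\begin{document}

\title[Braided Hopf algebras and triangular factorizations]{Braided Hopf algebras arising from triangular factorizations of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the braided Hopf algebras of the form $\ku^G{}^{\tau}\#_{\sigma}\ku F$, for finite groups $F$, $G$ and any field $\ku$, without assuming that the underlying actions form a matched pair. The actions that occur come from factorizations $\Sigma=FUG$ in which $U$ normalizes $F$ and $G$. For given actions, the equivalence classes form a group, which is computed by an exact sequence of Kac type. Over an algebraically closed field of characteristic zero, we also show that every extension of $\ku F$ by $\ku^G$ in a category of Yetter-Drinfeld modules, whether or not it is a bicrossed product, admits a group-theoretical bosonization.
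\end{abstract}

\maketitle

\section{Introduction}

Suppose that two finite groups $F$ and $G$ act on each other's underlying sets. Together with a pair of 2-cocycles $(\sigma,\tau)$, the actions define an algebra and a coalgebra structure on $R=\ku^G{}^{\tau}\#_{\sigma}\ku F$. It has been known since the work of Kac \cite{K} when $R$ is a Hopf algebra. The actions must form a matched pair, and the resulting extensions make up a group $\Opext(\ku^G,\ku F)$, which is tied by an exact sequence to the cohomology of $F$, $G$ and $F\bowtie G$. See \cite{M}, and \cite{BSV,GM} for interpretations in terms of relative cohomology.

Andruskiewitsch and Natale \cite{AN} observed that $R$ can be a \emph{braided} Hopf algebra without being an ordinary one. Their main result, \cite[Theorem 2.10]{AN}, assumes that the actions form a matched pair, and characterizes the suitable cocycles by four identities. The braiding is then diagonal. They solved these identities in several cases, extending a construction of \cite[Ch. 3]{S}.

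In this paper we remove the matched pair assumption and classify all the solutions. We first show that the possible actions are exactly those coming from a \emph{triangular factorization}. By this we mean a group $\Sigma$ with subgroups $F$, $U$, $G$ such that the multiplication $F\times U\times G\to\Sigma$ is bijective and $U$ normalizes $F$ and $G$. The actions are read off from
\[
gx=(g\fde x)\,z(g,x)\,(g\fiz x),\qquad z(g,x)\in U .
\]
Such actions admit a universal factorization, in which $U$ is finite, and all the corresponding braided Hopf algebras are realized over $\ku U$; see Theorem \ref{criterion} and Proposition \ref{admissible}. Their braidings need not be of diagonal type. We also find that two of the four identities of \cite{AN} are redundant.

Our main result is Theorem \ref{kac}. The equivalence classes of braided Hopf algebras with given actions form an abelian group $\Obr$, and there is an exact sequence
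\[
H^2(\Sigma)\to H^2(FU)\times_{H^2(U)}H^2(UG)\to \Obr\to H^3(\Sigma)\to H^3(FU)\times_{H^3(U)}H^3(UG),
\]
with coefficients in $\ku^\times$. For matched pairs one may further ask which braidings occur, {\it cf.} \cite[Remark 2.15]{AN}. Theorem \ref{matched} answers this for factors of coprime orders, and for direct products of abelian groups of odd order.

Unlike in the ordinary case, a braided extension of $\ku F$ by $\ku^G$ need not be a bicrossed product (Example \ref{nonbic}). Corollary \ref{intrinsic} says exactly which extensions are. For arbitrary extensions, over an algebraically closed field of characteristic zero, we prove a structure theorem (Theorem \ref{general}): there is always a semisimple Hopf algebra $H$ realizing the extension such that $R\#H$ is group-theoretical. This extends Natale's theorem on ordinary abelian extensions \cite{N}. We do not give a parametrization of the extensions that are not bicrossed products.

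Several of our tools come from earlier work. The uniqueness of the braiding is due to Schauenburg \cite{Sb}. For matched pairs, an abelian group with the defining relations of $U$ appears in \cite[Lemma 3.9]{AN}, and the bosonization is viewed as an extension in \cite[Proposition 3.7]{AN}. For conjugation actions, $U$ is the non-abelian tensor product of Brown and Loday \cite{BL}. An axiomatic theory of cross products in braided categories is developed in \cite{BD}, and particular Yetter-Drinfeld Hopf algebras are studied from the point of view of extensions in \cite{KS}.

Section \ref{bicrossed} contains the compatibility conditions for arbitrary actions, and Section \ref{classif} the classification. Arbitrary extensions are treated in Section \ref{arbitrary}, and examples in Section \ref{examples}.

\subsection{Notation}
Throughout, $\ku$ is a field and $F$, $G$ are finite groups. We write $H^n(-)$ for group cohomology with trivial coefficients $\ku^\times$. The symbol $\Map_+$ denotes the $\ku^\times$-valued functions that equal $1$ whenever one argument is $1$. Products bind more tightly than $\fde$ and $\fiz$. We write $\Delta(r)=r_1\otimes r_2$, and $\Ss$ for the antipode. Braided Hopf algebras are understood in the sense of \cite[Section 5]{T}.

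\section{Bicrossed products for arbitrary actions}\label{bicrossed}

\subsection{Bicrossed products}
Let $\fiz$ be a right action of $F$ on the set $G$, and $\fde$ a left action of $G$ on the set $F$. Let $R$ have basis $e_{g,x}=\delta_gx$, where $g\in G$, $x\in F$, and put
\begin{equation}\label{structure}
e_{g,x}e_{h,y}=\delta_{g\fiz x,h}\,\sigma_g(x,y)\,e_{g,xy},\qquad
\Delta(e_{g,x})=\sum_{ab=g}\tau_x(a,b)\,e_{a,b\fde x}\otimes e_{b,x}.
\end{equation}
Here $\sigma$ and $\tau$ are normalized 2-cocycles. That is, they are $\ku^\times$-valued functions for which $R$ is an associative algebra with unit $\sum_ge_{g,1}$ and a coassociative coalgebra with counit $\epsilon(e_{g,x})=\delta_{g,1}$. We call $R$ a \emph{bicrossed product}. The counit is multiplicative and $\Delta(1)=1\otimes1$ if and only if
\[
1\fiz x=1,\qquad g\fde1=1,\qquad\sigma_1=1,\qquad\tau_1=1 .
\]
These conditions are thus necessary for our problem, and we assume them. Nothing else is assumed about the actions.

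\begin{lemma}\label{cancel}
The identity of $R$ has a convolution inverse $\Ss$. Consequently, a linear map $f:R^{\otimes p}\to R^{\otimes q}$, $p,q\geq2$, is determined by the map
\[
r\otimes\dots\otimes r'\mapsto r_1\cdot f(r_2\otimes\dots\otimes r'_1)\cdot r'_2,
\]
where $r_1$ multiplies the first tensor factor and $r'_2$ the last one.
\end{lemma}

\begin{proof}
The identity is convolution invertible if and only if $r\otimes r'\mapsto rr'_1\otimes r'_2$ is bijective. This map sends $e_{a,v}\otimes e_{g,x}$ to a non-zero multiple of $e_{a,v(b\fde x)}\otimes e_{b,x}$, where $b=(a\fiz v)^{-1}g$. Since $v$ and $g$ can be recovered from the result, it is bijective. To recover $f$, repeat the operation in the statement with $\Ss(r_1)$ and $\Ss(r'_2)$ in place of $r_1$ and $r'_2$.
\end{proof}

\subsection{Braiding}
Fix $g\in G$ and $x\in F$. For $a\in G$ and $y\in F$, put
\begin{equation}\label{dhw}
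d=g\fiz x,\qquad h=(ag\fiz x)\,d^{-1},\qquad w=d\fde y .
\end{equation}
The maps $a\mapsto h$ and $y\mapsto w$ are bijective. We can therefore define permutations $\alpha=\alpha_{g,x}$ of $G$ and $\beta=\beta_{g,x}$ of $F$ by
\begin{equation}\label{alphabeta}
\alpha(h)=a\fiz(g\fde x),\qquad\beta(w)=(g\fde x)^{-1}(g\fde xy).
\end{equation}
The actions form a matched pair exactly when all these permutations are the identity. Define also
\begin{gather}\label{Q}
Q_{g,x}(h,w)=\frac{\sigma_{ag}(x,y)}{\sigma_a(g\fde x,\beta(w))\,\sigma_g(x,y)}\cdot\frac{\tau_{xy}(a,g)}{\tau_x(a,g)\,\tau_y(h,d)},\\
\notag\phi_{g,x}(e_{h,w})=Q_{g,x}(h,w)\,e_{\alpha(h),\beta(w)} .
\end{gather}
Each $\phi_{g,x}$ is a linear automorphism of $R$. The next lemma extends \cite[Proposition 2.7]{AN}.

\begin{lemma}\label{braiding}
There is a unique linear map $c:R\otimes R\to R\otimes R$ such that
\begin{equation}\label{bialg}
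\Delta m=(m\otimes m)(\id\otimes c\otimes\id)(\Delta\otimes\Delta).
\end{equation}
It is given by $c(e_{g,x}\otimes r)=\phi_{g,x}(r)\otimes e_{g,x}$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{cancel}, as in \cite{Sb}. With the stated $c$, the right side of \eqref{bialg} sends $e_{s,x}\otimes e_{t,y}$ to
\[
\sum_{ag=s,\ hd=t}\tau_x(a,g)\tau_y(h,d)\;e_{a,g\fde x}\,\phi_{g,x}(e_{h,d\fde y})\otimes e_{g,x}e_{d,y}.
\]
A term is non-zero if and only if $d=g\fiz x$ and $\alpha_{g,x}(h)=a\fiz(g\fde x)$. This means that $d$ and $h$ are given by \eqref{dhw}, which forces $t=s\fiz x$. If $t=s\fiz x$, there is one such term for each decomposition $s=ag$. By \eqref{alphabeta} and \eqref{Q} it equals $\sigma_s(x,y)\tau_{xy}(a,g)\,e_{a,g\fde xy}\otimes e_{g,xy}$. The sum is therefore $\Delta(e_{s,x}e_{t,y})$ in all cases.
\end{proof}

\subsection{The grading group}

\begin{definition}
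Let $U=U(\fiz,\fde)$ be the group with generators $z(g,x)$, $g\in G$, $x\in F$, and relations
\begin{equation}\label{relU}
z(g,xy)=z(g,x)\,z(g\fiz x,y),\qquad z(gh,x)=z(g,h\fde x)\,z(h,x).
\end{equation}
\end{definition}

Note that $z(g,1)=z(1,x)=1$.

\begin{prop}\label{finite}
The group $U$ is finite, and
\begin{equation}\label{conj}
z(g,x)\,z(h,w)\,z(g,x)^{-1}=z(\alpha_{g,x}(h),\beta_{g,x}(w)).
\end{equation}
\end{prop}

\begin{proof}
Use the notation \eqref{dhw}. Applying the two relations in both orders, we get
\begin{align*}
z(ag,xy)&=z(a,g\fde x)\,z(g,x)\,z(h,w)\,z(d,y),\\
z(ag,xy)&=z(a,g\fde x)\,z(\alpha(h),\beta(w))\,z(g,x)\,z(d,y).
\end{align*}
This gives \eqref{conj}. Thus $U$ permutes its finitely many generators by conjugation, and its center has finite index. By Schur's theorem, $[U,U]$ is finite.

Write $U^{\mathrm{ab}}$ additively and put $s(x)=\sum_gz(g,x)\in U^{\mathrm{ab}}$. Summing the relations \eqref{relU} over $g$ gives
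\[
s(xy)=s(x)+s(y),\qquad |G|\,z(h,x)=s(x)-s(h\fde x).
\]
Hence $|F||G|$ annihilates the finitely generated group $U^{\mathrm{ab}}$, which is therefore finite.
\end{proof}

\subsection{Compatibility conditions}

\begin{theorem}\label{criterion}
The following are equivalent:

(a) $R$ is a braided Hopf algebra;

(b) every $\phi_{g,x}$ is an algebra map and a coalgebra map;

(c) the assignment $z(g,x)\mapsto\phi_{g,x}$ defines a representation of $U$ on $R$.

If they hold, then $R$ is a Hopf algebra in ${}^{\ku U}_{\ku U}\mathcal{YD}$, with this action and with the coaction $e_{g,x}\mapsto z(g,x)\otimes e_{g,x}$.
\end{theorem}

\begin{proof}
Condition (c) consists of the two families of identities
\[
\text{(V)}\quad\phi_{g,xy}=\phi_{g,x}\phi_{g\fiz x,y},\qquad\qquad
\text{(H)}\quad\phi_{gh,x}=\phi_{g,h\fde x}\phi_{h,x}.
\]
The commutation of $c$ with $m$ and $\Delta$ in its first argument is equivalent to (V) and (H). The commutation in its second argument is equivalent to (b). So (a) implies (b) and (c).

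Conversely, assume both (b) and (c). Then $R$ is a Yetter-Drinfeld module by \eqref{conj}. Its structure maps are linear by (b) and colinear by \eqref{relU}, and its braiding is $c$. Lemmas \ref{cancel} and \ref{braiding} now give (a) and the last assertion. It remains to prove that (b) and (c) are equivalent. Let $c_{ij}$ denote $c$ acting in the positions $i,j$.

\emph{(V) holds if and only if every $\phi_{g,x}$ is multiplicative.} Expand both sides of $\Delta m(m\otimes\id)=\Delta m(\id\otimes m)$ by \eqref{bialg}, and cancel by Lemma \ref{cancel}. The result is
\begin{multline*}
(m\otimes\id)\,c_{23}\,(\id\otimes m\otimes\id)\,c_{12}\,(\id\otimes\Delta\otimes\id)\\
=(\id\otimes m)\,c_{12}\,(\id\otimes m\otimes\id)\,c_{34}\,(\id\otimes\Delta\otimes\id).
\end{multline*}
Evaluate this at $e_{g,x}\otimes e_{hd,y}\otimes r$, where $d=g\fiz x$, and put $w=d\fde y$. Only one term of the coproduct survives, and we obtain
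\[
\phi_{g,x}(e_{h,w})\,\phi_{g,xy}(r)=\phi_{g,x}\big(e_{h,w}\,\phi_{d,y}(r)\big)
\qquad\text{for all }g,h,x,y,r.
\]
If (V) holds, this says that $\phi_{g,x}$ is multiplicative. If $\phi_{g,x}$ is multiplicative, we sum over $h$ and cancel the image of the unit $\sum_he_{h,w}$ to get (V).

\emph{(H) holds if and only if every $\phi_{g,x}$ is comultiplicative.} In the same way, $(\Delta\otimes\id)\Delta m=(\id\otimes\Delta)\Delta m$ gives
\begin{multline*}
(\id\otimes m\otimes\id)\,c_{12}\,(\id\otimes\Delta\otimes\id)\,c_{23}\,(\Delta\otimes\id)\\
=(\id\otimes m\otimes\id)\,c_{34}\,(\id\otimes\Delta\otimes\id)\,c_{12}\,(\id\otimes\Delta).
\end{multline*}
Evaluate at $e_{gh,x}\otimes r$ and take the component whose last factor is $e_{h,x}$. If $\ell_g$ denotes left multiplication by $e_{g,h\fde x}$, we obtain
\[
(\phi_{g,h\fde x}\otimes\ell_g)\,\Delta\,\phi_{h,x}=(\phi_{gh,x}\otimes\ell_g\phi_{h,x})\,\Delta .
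\]
If (H) holds, cancel $\phi_{g,h\fde x}$ and sum over $g$. As $\sum_g\ell_g$ is invertible, $\phi_{h,x}$ is comultiplicative.

Conversely, if $\phi_{h,x}$ is comultiplicative, then $(\psi\otimes\ell_g\phi_{h,x})\Delta=0$, where $\psi=\phi_{g,h\fde x}\phi_{h,x}-\phi_{gh,x}$. There is a unique $b\in G$ such that $\ell_g\phi_{h,x}(e_{b,y})\neq0$, and it does not depend on $y$. Evaluating at $e_{ab,y}$ gives $\psi(e_{a,b\fde y})=0$ for all $a$ and $y$. Hence $\psi=0$.
\end{proof}

\begin{obs}
For a matched pair, the conditions (1)--(4) of \cite[Theorem 2.10]{AN} express, in this order, the multiplicativity of the $\phi_{g,x}$, (V), their comultiplicativity, and (H). The proof shows that (1) is equivalent to (2), and that (3) is equivalent to (4).
\end{obs}

\section{Triangular factorizations and the Kac exact sequence}\label{classif}

\subsection{Admissible actions}
An \emph{automorphism} of the pair of actions is an element $(\alpha,\beta)\in\Aut G\times\Aut F$ such that $\alpha(h\fiz w)=\alpha(h)\fiz\beta(w)$ and $\beta(h\fde w)=\alpha(h)\fde\beta(w)$ for all $h$, $w$.

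\begin{definition}
The actions are \emph{admissible} if every $(\alpha_{g,x},\beta_{g,x})$ is an automorphism of the pair of actions.
\end{definition}

A triangular factorization $\Sigma'=FCG$, as defined in the Introduction, induces a left action of $G$ on $\Sigma'/CG\simeq F$ and a right action of $F$ on $FC\backslash\Sigma'\simeq G$. They satisfy $gx\in(g\fde x)\,C\,(g\fiz x)$.

\begin{prop}\label{admissible}
The following are equivalent:

(a) $R$ is a braided Hopf algebra for some $(\sigma,\tau)$;

(b) the actions are admissible;

(c) the actions are induced by a triangular factorization.

If they hold, one may take $\sigma=\tau=1$ in (a), and in (c) a factorization $\Sigma=FUG$ in which $gx=(g\fde x)z(g,x)(g\fiz x)$.
\end{prop}

\begin{proof}
If $\phi_{g,x}$ is an algebra and coalgebra map, a comparison of the basis elements occurring in \eqref{structure} shows that $(\alpha_{g,x},\beta_{g,x})$ is an automorphism. If $\sigma=\tau=1$, then $Q=1$ and the converse is true. So (a) and (b) are equivalent by Theorem \ref{criterion}.

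Assume (b). By Theorem \ref{criterion} with $\sigma=\tau=1$, the group $U$ acts by automorphisms of the pair of actions, with $z(g,x)$ acting as $(\alpha_{g,x},\beta_{g,x})$. We write ${}^ug$ and ${}^ux$ for this action. Then \eqref{conj} gives $uz(g,x)u^{-1}=z({}^ug,{}^ux)$, and \eqref{alphabeta} becomes
\begin{equation}\label{twisted}
\begin{aligned}
g\fde xy&=(g\fde x)\;{}^{z(g,x)}\big((g\fiz x)\fde y\big),\\
ag\fiz x&={}^{z(g,x)^{-1}}\big(a\fiz(g\fde x)\big)\,(g\fiz x).
\end{aligned}
\end{equation}
Let $P=F\rtimes U$ and define
\begin{equation}\label{bigactions}
g\Fde xu=(g\fde x)\,z(g,x)\,u,\qquad g\Fiz xu={}^{u^{-1}}(g\fiz x).
\end{equation}
The first formula is an action by \eqref{relU}, and the second is one because $U$ preserves $\fiz$. For $p=xu$, $p'=yv$ and $d=g\fiz x$, we have
\[
g\Fde pp'=(g\fde x)\,z(g,x)\,(d\fde{}^uy)\,z(d,{}^uy)\,uv=(g\Fde p)\big((g\Fiz p)\Fde p'\big).
\]
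Applying $u^{-1}$ to the second line of \eqref{twisted} gives $ag\Fiz p=(a\Fiz(g\Fde p))(g\Fiz p)$. Thus $(P,G)$ is a matched pair, and $\Sigma=P\bowtie G$ has the required properties.

Assume (c), and write $gx=(g\fde x)z'(g,x)(g\fiz x)$ in $\Sigma'=FCG$. Factoring $gxy$ and $agx$ in two ways shows that $z'$ satisfies \eqref{relU} and \eqref{twisted}, with $C$ acting by conjugation. Hence $(\alpha_{g,x},\beta_{g,x})$ is conjugation by $z'(g,x)$. It preserves the actions by the uniqueness of the factorization.
\end{proof}

The last paragraph also shows that $\Sigma$ is universal: the assignment $z\mapsto z'$ extends to a homomorphism $\Sigma\to\Sigma'$ that is the identity on $F$ and $G$.

\subsection{Equivalences}
We fix admissible actions for the rest of this section. Following \cite{AN}, we call $(\sigma,\tau)$ a \emph{braided compatible datum} if $R$ is a braided Hopf algebra. The function $Q$ depends multiplicatively on $(\sigma,\tau)$, and (V) and (H) are multiplicative conditions on $Q$. So the braided compatible data form an abelian group.

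Each datum gives an extension $\ku^G\to R\xrightarrow{\pi}\ku F$, where $\delta_g\mapsto e_{g,1}$ and $\pi(e_{g,x})=\delta_{g,1}x$. An equivalence of extensions is an isomorphism inducing the identity on $\ku^G$ and $\ku F$. It is $\ku^G$-linear and $\ku F$-colinear, so it preserves each line $\ku e_{g,x}$. Hence, as in \cite[Proposition 2.24]{AN}, two data give equivalent extensions if and only if they differ by a pair
\begin{equation}\label{cob}
\partial\nu=\left(\frac{\nu(g,x)\,\nu(g\fiz x,y)}{\nu(g,xy)},\ \frac{\nu(ab,x)}{\nu(a,b\fde x)\,\nu(b,x)}\right),\qquad\nu\in\Map_+(G\times F).
\end{equation}
Let $\Obr=\Obr(\fiz,\fde)$ be the group of braided compatible data modulo these pairs. Note that $\partial\nu=1$ if and only if $\nu$ satisfies \eqref{relU}. So the automorphism group of each extension is $\Hom(U,\ku^\times)$.

\subsection{The exact sequence}
For $n\geq1$ let
\[
\Hc^n=H^n(FU)\times_{H^n(U)}H^n(UG)
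\]
be the group of pairs of classes having the same restriction to $U$.

\begin{theorem}\label{kac}
For any field $\ku$ and any admissible actions, there is an exact sequence
\begin{multline*}
1\to H^1(\Sigma)\to\Hc^1\to\Hom(U,\ku^\times)\to H^2(\Sigma)\to\Hc^2\\
\to\Obr\to H^3(\Sigma)\to\Hc^3,
\end{multline*}
in which the maps $H^n(\Sigma)\to\Hc^n$ are given by restriction. In particular, $\Obr$ is finite if $\ku$ is algebraically closed.
\end{theorem}

\begin{proof}
We use the following facts about an ordinary matched pair $(P,G)$; see \cite{M} or \cite[Section 3]{GM}. The groups $\Map_+(G^i\times P^j)$, $i,j\geq0$, form a double complex. Its total complex $D(G,P)$ is obtained from a free resolution of $\Z$ over $P\bowtie G$, natural in the matched pair. Hence it computes $H^*(P\bowtie G)$, compatibly with restriction. With the usual sign conventions, a cochain $(\tilde\sigma,\tilde\tau)$ with components in bidegrees $(1,2)$ and $(2,1)$ is a cocycle if and only if it defines an ordinary Hopf algebra $\ku^G{}^{\tilde\tau}\#_{\tilde\sigma}\ku P$. The differential in bidegree $(1,1)$ is given by the formula \eqref{cob}.

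Apply this to the matched pair \eqref{bigactions}. Restriction of cochains gives a short exact sequence of complexes
\[
1\to E\to D(G,P)\to D(G,U)\times_{D(1,U)}D(1,P)\to1 .
\]
The map $D(1,P)\to D(1,U)$ is split by inflation along $P\to U$. So the complex on the right has cohomology $\Hc^n$ in degree $n\geq1$. The kernel $E$ consists of the cochains of bidegrees $i,j\geq1$ that are trivial when all their arguments from $P$ lie in $U$. In particular $E^1=1$. By the long exact sequence, it is enough to prove that
\[
H^2(E)\simeq\Hom(U,\ku^\times),\qquad H^3(E)\simeq\Obr .
\]

\emph{Step 1.} Call a cocycle $(\tilde\sigma,\tilde\tau)\in E^3$ \emph{reduced} if $\tilde\sigma_g(x,u)=1$ for all $x\in F$ and $u\in U$. For $\tilde\nu\in E^2$, the first component of $\partial\tilde\nu$ takes the value $\tilde\nu(g,x)/\tilde\nu(g,xu)$ at $(g;x,u)$. Taking $\tilde\nu(g,xu)=\tilde\sigma_g(x,u)$, we see that every class has a reduced representative. We also see that $\partial\tilde\nu$ is reduced if and only if $\tilde\nu(g,xu)=\nu(g,x)$ for some $\nu\in\Map_+(G\times F)$. In that case the restriction of $\partial\tilde\nu$ to arguments in $F$ is $\partial\nu$.

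\emph{Step 2.} Let $(\sigma,\tau)$ be a braided compatible datum. Write the action of $U$ given by Theorem \ref{criterion} as $u\cdot e_{h,y}=\chi_u(h,y)\,e_{{}^uh,{}^uy}$. Since $u$ preserves idempotents and the counit, $\chi_u(h,1)=\chi_u(1,y)=1$. Form the Radford biproduct $R\#\ku U$ \cite{R}. In the basis $e_{g,xu}=e_{g,x}\#u$, its operations are those of the bicrossed product with actions \eqref{bigactions} and cocycles
\begin{equation}\label{boson}
\tilde\sigma_g(xu,yv)=\chi_u(g\Fiz xu,y)\,\sigma_g(x,{}^uy),\qquad\tilde\tau_{xu}=\tau_x .
\end{equation}
This is a reduced cocycle whose restriction to $F$ is $(\sigma,\tau)$.

\emph{Step 3.} Conversely, let $(\tilde\sigma,\tilde\tau)$ be reduced, and let $A$ be its Hopf algebra. Since the cocycle lies in $E$ and $g\Fde u=u$, the map $u\mapsto\sum_ge_{g,u}$ embeds $\ku U$ in $A$ as a Hopf subalgebra. The Hopf algebra map $A\to\ku P\to\ku U$ is a retraction. By \cite{R}, $A=R\#\ku U$, where the algebra $R$ of right coinvariants is spanned by the $e_{g,x}$ with $x\in F$. Reducedness says that $e_{g,xu}=e_{g,x}\#u$. Therefore the formula
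\[
\Delta_A(e_{g,x})=\sum_{ab=g}\tilde\tau_x(a,b)\,\big(e_{a,b\fde x}\#z(b,x)\big)\otimes e_{b,x}
\]
shows that $e_{g,x}$ has degree $z(g,x)$, and that $R$ is the bicrossed product defined by the restriction $(\sigma,\tau)$ of $(\tilde\sigma,\tilde\tau)$ to $F$. Thus $(\sigma,\tau)$ is a braided compatible datum. The braiding of $R$ sends $e_{g,x}\otimes r$ to $z(g,x)\cdot r\otimes e_{g,x}$, so $z(g,x)$ acts as $\phi_{g,x}$ by Lemma \ref{braiding}. These elements generate $U$. Hence $(\tilde\sigma,\tilde\tau)$ is given by \eqref{boson}.

By Steps 2 and 3, restriction is an isomorphism from the group of reduced cocycles to the group of braided compatible data. Step 1 now gives $H^3(E)\simeq\Obr$. It also identifies $H^2(E)$ with $\{\nu:\partial\nu=1\}=\Hom(U,\ku^\times)$. The last assertion of the theorem holds because $\Sigma$ is finite.
\end{proof}

\section{Arbitrary extensions}\label{arbitrary}

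Let $K$ be a Hopf algebra with bijective antipode. In this section $R$ is any finite dimensional Hopf algebra in ${}^K_K\mathcal{YD}$ that fits into a sequence $S\hookrightarrow R\xrightarrow{\pi}T$ of Hopf algebras in this category, with $\pi$ surjective and
\[
\ker\pi=RS^+,\qquad R^{\operatorname{co}\pi}=S,\qquad S=\ku^G,\qquad T=\ku F .
\]
The last two equalities are equalities of algebras and coalgebras; $K$ may act and coact non-trivially on $S$ and $T$. These are the realizable extensions in the sense of \cite{AN}.

Let $\B$ be the full subcategory generated by $R$ under direct sums, tensor products, duals and subquotients. Put $\rho=(\id\otimes\pi)\Delta$ and $\lambda=(\pi\otimes\id)\Delta$. By \cite{Sb}, $c_{S,S}$ and $c_{T,T}$ are the flips. Applying the antipode, which is bijective, we get $\ker\pi=S^+R$.

\subsection{The extensions that are bicrossed products}
In a tensor category $\C$, we identify $\Vect$ with the direct sums of copies of $\mathbf 1$. For $V\in\Vect$, we call the canonical isomorphism $V\otimes X\to X\otimes V$ the flip.

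\begin{lemma}\label{decomp}
Let $\Phi:\B\to\C$ be an exact tensor functor. Suppose that $\Phi(S)=\ku^G$ and $\Phi(T)=\ku F$ as algebras and coalgebras in $\Vect$, and that $\Phi(c_{S,R})$ and $\Phi(c_{T,R})$ are flips. Then there are admissible actions $\fiz,\fde$ and a decomposition $\Phi(R)=\bigoplus_{g,x}X_{g,x}$ into invertible objects, such that the only non-zero components of $m$ and $\Delta$ are isomorphisms
\[
X_{g,x}\otimes X_{g\fiz x,y}\to X_{g,xy},\qquad X_{ab,x}\to X_{a,b\fde x}\otimes X_{b,x}.
\]
\end{lemma}

\begin{proof}
The map $R\otimes_SR\to R\otimes T$, $r\otimes r'\mapsto r\rho(r')$, is an isomorphism in $\B$. Its inverse is $r\otimes\pi(r')\mapsto r\Ss(r'_1)\otimes r'_2$, which is well defined because $\ker\pi=S^+R$.

From now on we work in $\C$ and omit $\Phi$. The coaction $\rho$ gives a decomposition $R=\bigoplus_{x\in F}R_x$ with $R_1=S$. It is an algebra grading because $c_{T,R}$ is the flip. By the previous paragraph, multiplication induces isomorphisms $R_x\otimes_SR_y\simeq R_{xy}$. Put $M^x_{g,h}=\delta_gR_x\delta_h$. Then $\bigoplus_hM^x_{g,h}\otimes M^{x^{-1}}_{h,g'}$ is $\mathbf1$ if $g=g'$, and $0$ otherwise.

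Given $g$ and $x$, there is thus an $h$ with $M^x_{g,h}\otimes M^{x^{-1}}_{h,g}\simeq\mathbf1$, since $\mathbf1$ is simple. Tensor products of non-zero objects are non-zero. So the same formula for $x^{-1}$ shows that $M^x_{g,h'}=0$ for $h'\neq h$, and that $M^{x^{-1}}_{h,g}\otimes M^x_{g,h}\simeq\mathbf1$. Thus $X_{g,x}=\delta_gR_x$ is invertible. Setting $g\fiz x=h$, we obtain an action and the assertion about $m$.

Since $c_{S,R}$ is the flip, $\Delta(\delta_gR)\subseteq\bigoplus_{ab=g}\delta_aR\otimes\delta_bR$. By coassociativity, $\Delta(R_x)\subseteq R\otimes R_x$. As $\pi$ vanishes on $\delta_aR$ for $a\neq1$, it follows that $\lambda(X_{b,x})\subseteq T\otimes X_{b,x}$. The simple object $X_{b,x}$ is therefore homogeneous for $\lambda$; call its degree $b\fde x$. The identity $(\rho\otimes\id)\Delta=(\id\otimes\lambda)\Delta$ now shows that $\Delta$ has only the stated components.

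Each of these components is non-zero, hence an isomorphism, since it is the restriction of the invertible map $(m\otimes\id)(\id\otimes\Delta)$ to $X_{a,1}\otimes X_{ab,x}$. Coassociativity and the counit show that $\fde$ is an action. We have $1\fiz x=1$ because $\pi$ is multiplicative, and $g\fde1=1$ because $S$ is a subcoalgebra.

Finally we repeat the proof of Lemma \ref{braiding}, with isomorphisms of invertible objects in place of non-zero scalars. It shows that the unique solution of \eqref{bialg} has, as its only non-zero components, isomorphisms
\[
X_{g,x}\otimes X_{h,w}\to X_{\alpha_{g,x}(h),\beta_{g,x}(w)}\otimes X_{g,x}.
\]
This solution is $c_{R,R}$, which commutes with $m$ and $\Delta$ in its second argument. Comparing non-zero components, we see that $(\alpha_{g,x},\beta_{g,x})$ is an automorphism of the pair of actions.
\end{proof}

\begin{cor}\label{intrinsic}
The extension $S\to R\to T$ is equivalent to a bicrossed product if and only if $c_{S,R}$ and $c_{T,R}$ are the flips.
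\end{cor}

\begin{proof}
In a bicrossed product these braidings are flips, since $\phi_{g,1}=\phi_{1,x}=\id$. Conversely, apply Lemma \ref{decomp} to the forgetful functor. Choose non-zero vectors $e_{g,x}\in X_{g,x}$ with $e_{g,1}=\delta_g$ and $\pi(e_{1,x})=x$. The operations then take the form \eqref{structure}.
\end{proof}

\begin{exa}\label{nonbic}
Let $\ku=\mathbb C$ and $F=G=\Z/3$. Consider $(\Z/2)^2$-graded vector spaces, with the symmetric braiding given by the bicharacter $(-1)^{ij'+ji'}$. Grade $S=\ku^G$ in degrees $(i,0)$, and $T=\ku F$ in degrees $(0,j)$, by the eigenspaces of inversion. The braided tensor product of $S$ and $T$ is an extension of $T$ by $S$. It is not commutative, since odd elements of $S$ and $T$ anticommute. On the other hand, an action of $\Z/3$ on three points with a fixed point is trivial, so every bicrossed product of $F$ and $G$ is commutative.
\end{exa}

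\subsection{The general case}

\begin{lemma}\label{centralize}
In any extension as above, $c_{S,T}\,c_{T,S}=\id$.
\end{lemma}

\begin{proof}
The right coinvariants $S$ are stable under the braided adjoint action $\ad$ of $R$. Since $S$ is commutative and $c_{S,S}$ is the flip, $S$ acts trivially on itself. So $\ad$ factors through an action $\mu:T\otimes S\to S$.

For a map $f:R\otimes S\to V\otimes R$, put
\[
f^\sharp=(\id\otimes m)(f\otimes\id)(\id\otimes c_{R,S})(\Delta\otimes\id).
\]
The same operation with the antipode recovers $f$ from $f^\sharp$. On $R\otimes S$ we have $m=\ad^\sharp$. Recall that $\lambda$ is an algebra map and that $\lambda(s)=1\otimes s$ for $s\in S$. Applying $\lambda$ to the two sides of $m=\ad^\sharp$, we get $f_1^\sharp=f_2^\sharp$, where
\[
f_1=(\pi\otimes\ad)(\Delta\otimes\id),\qquad
f_2=c_{S,T}(\ad\otimes\pi)(\id\otimes c_{R,S})(\Delta\otimes\id).
\]
Hence $f_1=f_2$. Put $\theta=(\id\otimes\mu)(\Delta_T\otimes\id)$. Using $\Delta_T=c_{T,T}\Delta_T$ and naturality, we obtain
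\[
\theta=c_{S,T}(\mu\otimes\id)(\id\otimes c_{T,S})(c_{T,T}\Delta_T\otimes\id)=c_{S,T}\,c_{T,S}\,\theta .
\]
Since $T$ is a Hopf algebra, $\theta$ is invertible.
\end{proof}

A semisimple Hopf algebra is \emph{group-theoretical} if its category of representations is Morita equivalent to a pointed fusion category.

\begin{theorem}\label{general}
Let $\ku$ be algebraically closed of characteristic zero.

(i) The category $\B$ is fusion. It is an equivariantization $(\Vect_L^\omega)^\Gamma$, where $\Gamma\subseteq\Aut G\times\Aut F$ and $L$ is a quotient of the group $U$ of an admissible pair of actions.

(ii) The extension is realizable over a semisimple Hopf algebra $H$ with $\Rep H=\B$. The biproduct $R\#H$ is semisimple and group-theoretical.
\end{theorem}

\begin{proof}
(i) Let $\E\subseteq\B$ be the tensor subcategory generated by $S$ and $T$. It is symmetric by Lemma \ref{centralize}. The objects $S$ and $T$ are annihilated by an exterior power, hence so is every object of $\E$. By Deligne's criterion \cite[Th\'eor\`eme 7.1]{D}, $\E\simeq\Rep\Gamma$ for an algebraic group $\Gamma$.

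On the subcategory generated by $S$, the forgetful functor is a symmetric fiber functor, and such a functor is unique up to isomorphism. The same holds for $T$. So $S$ and $T$ correspond to $\ku^G$ and $\ku F$, and $\Gamma$ acts faithfully on this pair by Hopf algebra automorphisms. Thus $\Gamma\subseteq\Aut G\times\Aut F$.

We now de-equivariantize, see \cite[Section 4.2]{DGNO}; this construction does not require $\B$ to be finite. Let $\C$ be the tensor category of modules over the regular algebra $\ku^\Gamma\in\E$ in $\B$, and let $\Phi:\B\to\C$ be the free module functor. Then $\B\simeq\C^\Gamma$, and every object of $\C$ is a summand of some $\Phi(X)$. The functor $\Phi$ is exact, and restricts to the symmetric fiber functor on $\E$. It is also central: $\Phi(c_{Y,X})$ is the value at $\Phi(Y)$ of a half-braiding of $\Phi(X)$. By naturality, a half-braiding is the flip on objects of $\Vect$. Hence
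\begin{equation}\label{flips}
\Phi(c_{Y,X})\text{ is the flip for all }Y\in\E,\ X\in\B .
\end{equation}

Lemma \ref{decomp} therefore applies. The classes of the invertible objects $X_{g,x}$ satisfy \eqref{relU}, so they generate a quotient $L$ of $U$. It is finite by Proposition \ref{finite}. Every object of $\C$ is a subquotient of a direct sum of objects from $L$, and these are simple. Thus $\C\simeq\Vect_L^\omega$ for some $\omega\in H^3(L)$. It follows that $\B$ is a fusion category of dimension $|L||\Gamma|$.

(ii) Reconstruction from the forgetful functor gives a semisimple quasitriangular Hopf algebra $H$ with $\Rep H=\B$. The extension then lies in ${}^H_H\mathcal{YD}$, with the same braiding. Moreover, $\Rep(R\#H)$ is the tensor category ${}_R\B$ of $R$-modules in $\B$ \cite[Section 9.4]{Mj}. Consider the functor
\[
\Psi:{}_R\B\to\C\boxtimes\Vect_G,\qquad V\mapsto\bigoplus_{g\in G}\delta_g\Phi(V)\boxtimes g .
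\]
It is a tensor functor by \eqref{flips}. It is surjective, since $\Psi(R\otimes X)$ contains $\Phi(X)\boxtimes g$ for every $g$. Through $\pi$, the category ${}_R\B$ contains ${}_T\E\simeq\Rep(F\rtimes\Gamma)$, and $\Psi$ restricts to the usual fiber functor there. Finally,
\[
\FPdim{}_R\B=|F||G||L||\Gamma|=|F\rtimes\Gamma|\cdot\FPdim(\C\boxtimes\Vect_G).
\]
By \cite[Theorem 3.4]{EG}, these properties imply that
\[
\Rep(F\rtimes\Gamma)\to{}_R\B\to\C\boxtimes\Vect_G
\]
is an exact sequence of finite tensor categories. Its middle term is semisimple because the outer terms are \cite[Section 3]{EG}. By \cite[Corollary 4.4(i)]{Ge}, an extension of a pointed fusion category by the representations of a finite group, with the usual fiber functor, is group-theoretical.
\end{proof}

\begin{obs}
If $\omega$ is trivial, we may compose $\Phi$ with a fiber functor of $\C$. Lemma \ref{decomp} then shows that a Drinfeld twist of $H$ turns $R$ into a bicrossed product. We do not determine which classes $\omega$ occur in general.
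\end{obs}

\section{Examples}\label{examples}

\subsection{Conjugation actions}
Let $F$ and $G$ be normal subgroups of a finite group, and put $g\fde x=gxg^{-1}$ and $g\fiz x=x^{-1}gx$. The case $F=G$ was suggested by Majid's transmutation of the Drinfeld double \cite{Mj}. By \eqref{alphabeta}, both $\alpha_{g,x}$ and $\beta_{g,x}$ are conjugation by $gx^{-1}g^{-1}x$. So the actions are always admissible, whereas they form a matched pair only when $[G,F]$ centralizes $F$ and $G$.

Under $z(g,x)\mapsto g\otimes x^{-1}$, the relations \eqref{relU} become the defining relations of the non-abelian tensor product $G\otimes F$ of \cite{BL}. In this case the finiteness in Proposition \ref{finite} is a theorem of Ellis \cite{El}.

\subsection{Wreath products}
Let $G=\{1,g\}$, and let $F$ be any finite group. The group $(F\times F)\rtimes G$, where $g$ exchanges the factors, has a triangular factorization into $F\times1$, the diagonal, and $G$. The induced action $\fiz$ is trivial, and $g\fde x=x^{-1}$. By \eqref{relU}, $x\mapsto z(g,x)$ is a surjective homomorphism $F\to U$. Since $U$ maps onto the diagonal, this factorization is the universal one.

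The operator $\phi_{g,x}$ acts on $\delta_1R\simeq\ku F$ as conjugation by $x$. If $c$ were diagonal in some basis, the operators $\phi_{g,x}$ would commute. So $c$ is not of diagonal type when $F/Z(F)$ is non-abelian. This happens in dimension $12$, for $F=\mathbb S_3$.

\begin{prop}
If $\ku=\mathbb C$ and $|F|$ is odd, then $\Obr$ is isomorphic to the product of $H^2(F)$ and the group of symmetric bicharacters of $F$.
\end{prop}

\begin{proof}
Here $FU=F\times F$ and $UG=U\times G$. Since $|F|$ is odd,
\[
H^n(\Sigma)=H^n(F\times F)^G\times H^n(G),\qquad\Hc^n=H^n(F\times F)\times H^n(G),
\]
and restriction is the inclusion. By Theorem \ref{kac}, $\Obr\simeq H^2(F\times F)/H^2(F\times F)^G$. Now $H^2(F\times F)$ is the product of two copies of $H^2(F)$ and the group of bicharacters of $F$. The element $g$ exchanges the two copies, and sends a bicharacter to the inverse of its transpose.
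\end{proof}

\subsection{Matched pairs}
Suppose that the actions form a matched pair, and let $\Sigma_0=F\bowtie G$. Then $U$ is abelian by \eqref{conj}, and $\Sigma$ is a central extension of $\Sigma_0$ by $U$. By \eqref{relU}, $U$ is the lowest homology group of the truncated Kac chain complex. So the homological form of the ordinary Kac sequence reads
\begin{equation}\label{homU}
H_2(F,\Z)\oplus H_2(G,\Z)\to H_2(\Sigma_0,\Z)\to U\to F^{\mathrm{ab}}\oplus G^{\mathrm{ab}}\to\Sigma_0^{\mathrm{ab}}\to0 .
\end{equation}
Let $\Bil(U)$ be the group of $\ku^\times$-valued bicharacters of $U$. By Theorem \ref{criterion}, $(\sigma,\tau)$ is a braided compatible datum if and only if $Q_{g,x}(h,w)=b(z(g,x),z(h,w))$ for some $b\in\Bil(U)$; compare \cite[Lemma 3.9]{AN}. This gives an exact sequence
\[
1\to\Opext(\ku^G,\ku F)\to\Obr\to\Bil(U).
\]
We say that $b$ \emph{occurs} if it lies in the image of the last map.

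\begin{theorem}\label{matched}
(i) Every alternating bicharacter occurs. Hence whether $b$ occurs depends only on the quadratic form $u\mapsto b(u,u)$.

(ii) If $|F|$ and $|G|$ are coprime, then $U\simeq\ker(F^{\mathrm{ab}}\oplus G^{\mathrm{ab}}\to\Sigma_0^{\mathrm{ab}})$, every bicharacter occurs, and $\Obr\simeq\Opext(\ku^G,\ku F)\times\Bil(U)$.

(iii) Suppose that both actions are trivial, that $F$ and $G$ are abelian, and that $U=G\otimes F$ has odd order. Then $b$ occurs if and only if, for all $g,h\in G$ and $x,y\in F$,
\begin{equation}\label{exchange}
b(g\otimes x,h\otimes y)\,b(h\otimes y,g\otimes x)=b(g\otimes y,h\otimes x)\,b(h\otimes x,g\otimes y).
\end{equation}
\end{theorem}

\begin{proof}
The functions $\sigma$ and $\tau$ below are multiplicative in each of their two composable arguments, so they are normalized 2-cocycles. In the notation \eqref{dhw}, put $z_1=z(a,g\fde x)$, $z_2=z(g,x)$, $z_3=z(h,w)$ and $z_4=z(d,y)$.

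(i) Writing $U$ as a product of cyclic groups, we see that an alternating $b$ has the form $f(u,v)/f(v,u)$ with $f\in\Bil(U)$. Let
\[
\sigma_g(x,y)=f\big(z(g,x),z(g\fiz x,y)\big),\qquad\tau_x(a,g)=f\big(z(a,g\fde x),z(g,x)\big)^{-1}.
\]
The two fractions in \eqref{Q} are $f(z_1,z_4)f(z_2,z_3)$ and $f(z_1,z_4)^{-1}f(z_3,z_2)^{-1}$. Their product is $b(z_2,z_3)$.

(ii) By transfer, the first map in \eqref{homU} is surjective, which gives the description of $U$. The extension $\Sigma\to\Sigma_0$ splits over $F$ and over $G$. These subgroups have coprime indices, so the extension splits. Let $r:\Sigma\to U$ be a retraction. Then
\[
z(g,x)=r(x)\,r(g\fde x)^{-1}\cdot r(g)\,r(g\fiz x)^{-1}.
\]
Given $b\in\Bil(U)$, let
\[
\sigma_g(x,y)=b\big(r(x),z(g\fiz x,y)\big),\qquad\tau_x(a,g)=b\big(r(g),z(a,g\fde x)\big).
\]
The two fractions in \eqref{Q} are $b(r(x)r(g\fde x)^{-1},z_3)$ and $b(r(g)r(d)^{-1},z_3)$. Their product is $b(z_2,z_3)$. This construction is multiplicative in $b$, so it splits the exact sequence.

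(iii) In this case the first fraction in \eqref{Q} is symmetric in the two arguments from $G$, and the second is symmetric in the two arguments from $F$. This implies \eqref{exchange}.

Conversely, assume \eqref{exchange}. Since $|U|$ is odd, $b$ is the product of a symmetric and an alternating bicharacter. By (i), we may assume that $b$ is symmetric. Then \eqref{exchange} says that $b(g\otimes x,h\otimes y)$ is symmetric in $g$ and $h$. Let $b'\in\Bil(U)$ be the square root of $b$. As in \cite[Proposition 2.18]{AN}, we take $\sigma$ quadratic in $g$: the choice $\sigma_g(x,y)=b'(g\otimes x,g\otimes y)$ and $\tau=1$ gives $Q=b$.
\end{proof}

\begin{obs}
Let $p$ be an odd prime, $F=G=(\Z/p)^2$, and $\zeta\in\ku$ a primitive $p$-th root of unity. The bicharacter $b(g\otimes x,h\otimes y)=\zeta^{\det(g,h)\det(x,y)}$ violates \eqref{exchange}. Thus the set of cocycles considered in \cite[Remark 2.15]{AN} can be empty even when $Q$ satisfies all four identities of \cite[Lemma 2.9]{AN}.
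\end{obs}

\end{document}
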